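\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage{microtype}
\hypersetup{colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black,urlcolor=blue!60!black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\srank}{\operatorname{srank}}
\newcommand{\diag}{\operatorname{diag}}
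\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Tangent-Space State Evolution and the Maximum Sign Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be the orthogonal projection onto a tangent space of the variety of low-rank matrices. For a symmetric family of such spaces, we analyze an Approximate Message Passing iteration which alternates $\cP$ with an entrywise nonlinearity. Its entries converge to a Gaussian process, and $\cP$ is asymptotically free from the entrywise functions of the iterates. We use this iteration to bound the sign rank of a matrix $S\in\{-1,+1\}^{n\times n}$, the least rank of a real matrix with the signs of $S$. Alon, Frankl and R\"odl proved in 1985 that the sign rank never exceeds $(1/2+o(1))n$. We show that the constant $1/2$ is not optimal: \emph{every} $n\times n$ sign matrix has sign rank at most
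\[
\Big(1-\frac1{\sqrt2}+o(1)\Big)n=(0.2928\ldots+o(1))\,n\,.
\]
We obtain a corresponding improvement for every fixed aspect ratio.
\end{abstract}

\tableofcontents

\section{Introduction}
The object of this paper is an Approximate Message Passing (AMP) iteration which runs on a space of matrices and is driven by a deterministic projection. Given orthogonal projections $P_1$ on $\R^{m_1}$ and $P_2$ on $\R^{m_2}$, let
\begin{equation}\label{eq:tangent}
\cP(Y)=Y-(\Id-P_1)\,Y\,(\Id-P_2)\,,\qquad \cT=\operatorname{Ran}(\cP)\subset\R^{m_1\times m_2}\,.
\end{equation}
When $P_1$ and $P_2$ both have rank $r$, the space $\cT$ is tangent to the rank-$r$ matrices at any point whose column and row spaces are the ranges of $P_1$ and $P_2$.

Our interest in $\cT$ comes from the \emph{sign rank} of a matrix $S$ with entries $\pm1$,
\[
\srank(S)=\min\big\{\rank(X)\,:\,S_{ij}X_{ij}>0\ \text{ for all } i,j\big\}\,.
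\]
Alon, Frankl and R\"odl~\cite{AFR85} showed that $\srank(S)\le(1/2+o(1))n$ for every $n\times n$ sign matrix. In Section~\ref{sec:signrank} we replace $1/2$ by $1-1/\sqrt2$.

Our use of AMP follows work of Chen and El Alaoui~\cite{CE26} on random matrix discrepancy. To meet a constraint on entries together with a constraint on a spectrum, they run AMP with matrix iterates and describe its limit using Gaussian processes and free probability. They then tune the nonlinearities in the limit and round the output. Their spectral constraint is a bound on the operator norm. Ours is a bound on the rank.

We use the following projections. Fix integers $1\le j_1,j_2<\ell$, and let $m_1,m_2$ be primes congruent to $1$ modulo $2\ell$. The group $H_i\subset\F_{m_i}^\times$ of $\ell$-th powers has index $\ell$ and contains $-1$. Let $\Lambda_i$ be the union of $\{0\}$ and $j_i$ cosets of $H_i$, and put
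\begin{equation}\label{eq:Pi-def}
(P_i)_{xy}=\frac1{m_i}\sum_{u\in\Lambda_i}e^{2\pi\sqrt{-1}\,u(x-y)/m_i}\,,\qquad x,y\in\F_{m_i}\,.
\end{equation}
This is a real orthogonal projection of rank $r_i=1+j_i(m_i-1)/\ell$. It fixes the all-ones vector and commutes with the permutations $x\mapsto hx+x_0$, for $h\in H_i$ and $x_0\in\F_{m_i}$.

Matrix entries are indexed by $a\in I=\F_{m_1}\times\F_{m_2}$, and we write $N=m_1m_2$ and $m=\min(m_1,m_2)$. We identify matrices with vectors of $\R^I$, with Euclidean norm $\|\cdot\|_2$, and we denote the all-ones matrix by $J$. For a linear operator $W$ on $\R^I$ we write $\|W\|_{\max}=\max_{a,b}|W_{ab}|$. All diagonal entries of $\cP$ are equal to
\[
\tau_m=\frac{\dim\cT}{N}=1-\Big(1-\frac{r_1}{m_1}\Big)\Big(1-\frac{r_2}{m_2}\Big)\,.
\]
The standardized projection $\Pi=(\cP-\tau_m\Id)/\sqrt{\tau_m(1-\tau_m)}$ therefore has zero diagonal. Since $\cP^2=\cP$ and $J\in\cT$, it satisfies
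\begin{equation}\label{eq:Pi-algebra}
\Pi^2=\Id+\zeta_m\Pi\,,\qquad \Pi J=\theta_mJ\,,\qquad
\zeta_m=\frac{1-2\tau_m}{\sqrt{\tau_m(1-\tau_m)}}\,,\quad \theta_m=\sqrt{\frac{1-\tau_m}{\tau_m}}\,.
\end{equation}

Let $G$ and $Z^0$ be independent matrices with i.i.d.\ standard Gaussian entries. The first will encode a sign pattern, and the second is the initialization. For a fixed function $f:\R^2\to\R$ we iterate
\begin{equation}\label{eq:AMP}
M^t_a=f(Z^t_a,G_a)\,,\qquad Z^{t+1}=\Pi M^t\,,\qquad t\ge0\,.
\end{equation}
Every step produces an element of the tangent space, namely
\begin{equation}\label{eq:output}
M^t+\theta_mZ^{t+1}=\tau_m^{-1}\,\cP(M^t)\in\cT\,.
\end{equation}
Our first goal is to find the law of its entries as $m\to\infty$ with $t$ fixed.

\section{Limiting state evolution}
We work under two assumptions.

\begin{assumption}[Dimensions]\label{ass:dim}
The integers $\ell,j_1,j_2$ are fixed, $m\to\infty$, and $m_2/m_1\to\gamma\in(0,\infty)$. We denote the limits of $\tau_m$ and $\theta_m$ by
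\[
\tau=1-\Big(1-\frac{j_1}\ell\Big)\Big(1-\frac{j_2}\ell\Big)\in(0,1)\,,\qquad \theta=\sqrt{\frac{1-\tau}{\tau}}\,.
\]
\end{assumption}

\begin{assumption}[Nonlinearity]\label{ass:f}
The function $f$ is $C^2$ with bounded first and second derivatives. For independent standard Gaussian variables $\sZ,\sG$,
\[
\E f(\sZ,\sG)=0\,,\qquad \E\,\partial_1f(\sZ,\sG)=0\,,\qquad \E f(\sZ,\sG)^2=1\,.
\]
\end{assumption}

The condition on $\partial_1f$ means that the Onsager correction has been absorbed into $f$, as in orthogonal AMP~\cite{MP17}.

The limit is a centered Gaussian process $(\sG,\sZ^0,\sZ^1,\ldots)$. The variables $\sG$ and $\sZ^0$ are standard, independent of each other, and independent of $(\sZ^t)_{t\ge1}$. The remaining covariances are given recursively by
\begin{equation}\label{eq:cov}
\E\big[\sZ^{s+1}\sZ^{t+1}\big]=\E\big[f(\sZ^s,\sG)\,f(\sZ^t,\sG)\big]\,,\qquad s,t\ge0\,.
\end{equation}
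In particular each $\sZ^t$ is standard. We write
\[
V^t_a=(G_a,Z^0_a,\ldots,Z^t_a)\,,\qquad \mathsf V^t=(\sG,\sZ^0,\ldots,\sZ^t)\,.
\]
By symmetry the law of $V_a^t$ is the same for all $a$; see Lemma~\ref{lem:basic}.

\begin{definition}[Test diagonals]
A \emph{test function} is a bounded $C^1$ function $d:\R^{t+2}\to\R$ with bounded gradient. The associated \emph{test diagonal} is the operator $D=\diag(d(V^t_a))_{a\in I}$ on $\R^I$.
\end{definition}

\begin{definition}[Negligible operators]
A sequence of random operators $W$ on $\R^I$ is \emph{negligible} if $\E\|W\|_{\max}^p\to0$ for every $p\ge1$.
\end{definition}

\begin{theorem}\label{thm:SE}
Under Assumptions~\ref{ass:dim} and~\ref{ass:f}, the following holds for every fixed $t\ge0$.
\begin{enumerate}[label=(\roman*)]
\item $V_a^t$ converges to $\mathsf V^t$ in distribution and in all moments.
\item Let $k\ge0$, and let $D_1,\ldots,D_k$ be test diagonals whose test functions satisfy $\E d_i(\mathsf V^t)=0$. Then $\Pi D_1\Pi\cdots D_k\Pi$ is negligible.
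\end{enumerate}
\end{theorem}

By~\eqref{eq:Pi-algebra}, a polynomial in $\Pi$ with zero trace is a multiple of $\Pi$. Part (ii) therefore implies that $\cP$ is asymptotically free from the algebra of test diagonals, with respect to the trace $N^{-1}\E\Tr$. It also controls every entry of an alternating product, which is what the proof of (i) needs.

The usual proof of state evolution conditions on the past queries to a Gaussian operator~\cite{Bol14,BM11}. This is also the method of~\cite{CE26}, where freeness is a conclusion. Here the operator is deterministic, so we reverse the order: we establish freeness first and deduce Gaussianity from it. Freeness between independent diagonal matrices and delocalized ones goes back to~\cite{TCSV10,AF14}. Our diagonals are not independent of $\Pi$ or of one another, since the iteration produces them.

The closest state evolution result we know is that of Dudeja, Lu and Sen~\cite{DLS23}. It requires conjugation by uniform random signs and entries of size $N^{-1/2+o(1)}$. We have no such conjugation, and $\Pi_{ab}$ is typically of order $N^{-1/4}$ when $a$ and $b$ share a row. Other recent iterations with matrix iterates appear in work on the Lov\'asz number of random graphs~\cite{PX26} and on quadratic sensing~\cite{NLS26}.

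\section{Application to the sign rank}\label{sec:signrank}
The sign rank of $S$ is the least dimension in which its rows can be represented by points and its columns by homogeneous half-spaces. Paturi and Simon~\cite{PS86} showed that its logarithm determines the unbounded-error communication complexity of $S$. In learning theory it is the dimension needed to embed a concept class into half-spaces~\cite{BES02}. Much work has gone into lower bounds for explicit or structured matrices; see~\cite{For02,RS10,AMY16,FHV26}.

The basic extremal quantity is the largest sign rank of an $n\times n$ sign matrix, which we denote by $s(n)$. Its order of magnitude has been known since 1985.

\begin{theorem}[\cite{AFR85}]\label{thm:AFR}
As $n\to\infty$, $\ (1/32-o(1))\,n\le s(n)\le(1/2+o(1))\,n$.
\end{theorem}

The lower bound is a counting argument, and Warren's inequality~\cite{War68} improves its constant. At most $(4en/r)^{2rn}$ matrices have sign rank at most $r\le n/2$, which gives $s(n)\ge0.068\,n$ for large $n$.

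To our knowledge the constant in the upper bound has never been improved. It marks a real obstruction. By the theorem of Schl\"afli and Cover~\cite{Cov65}, a subspace of $\R^n$ of dimension $r$ meets at most
\begin{equation}\label{eq:cover}
2\sum_{i<r}\binom{n-1}{i}
\end{equation}
open orthants. For $r\le(1/2-\eps)n$ this is an exponentially small fraction of all orthants. So a construction which chooses the column space in advance, and then fits the columns one at a time, cannot do better than $n/2$.

\paragraph{Our results.}
We show that $n/2$ is not the true order of $s(n)$, and we treat rectangular matrices at the same time.

\begin{theorem}\label{thm:main}
Let $n_1,n_2\to\infty$ with $n_2/n_1\to\gamma\in(0,\infty)$. Uniformly over $S\in\{-1,+1\}^{n_1\times n_2}$,
\begin{equation}\label{eq:main}
\srank(S)\le\frac{n_1+n_2-\sqrt{n_1^2+n_2^2}}{2}+o(n_1)\,.
\end{equation}
In particular, $s(n)\le\big(1-1/\sqrt2+o(1)\big)n$.
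\end{theorem}

The main term in~\eqref{eq:main} is the smaller root $r$ of
\[
r(n_1+n_2-r)=\tfrac12\,n_1n_2\,.
\]
At this rank the variety of rank-$r$ matrices has half the dimension of the ambient space. The root is below $\min(n_1,n_2)/2$ for every aspect ratio. The theorem makes no randomness assumption on $S$. It does not determine the limit of $s(n)/n$, a question we return to in Section~\ref{sec:discussion}.

The iteration enters through a linear problem on the tangent space. For a sign matrix $S$ and a real matrix $X$ of the same size, define the loss
\[
\cL(S,X)=\sum_{i,j}(1-S_{ij}X_{ij})_+^2\,.
\]
For $A\in\{-1,+1\}^I$, let
\begin{equation}\label{eq:h}
h(A)=\frac1N\inf_{Y\in\cT}\cL(A,Y)\in[0,1]\,.
\end{equation}
We write $\Prob_w$ and $\E_w$ for the law and expectation under which the entries of a sign matrix are independent and equal to $+1$ with probability $w$.

\begin{theorem}\label{thm:local}
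Suppose that Assumption~\ref{ass:dim} holds.
\begin{enumerate}[label=(\roman*)]
\item If $\tau>1/2$, then $\sup_{w\in[0,1]}\E_wh(A)\to0$.
\item If $\tau<1/2$, then $\Prob_{1/2}(h(A)\ge c)\to1$ for some $c>0$.
\end{enumerate}
\end{theorem}

The threshold is that of Cover's theorem. That theorem does not give part (i), because $\cT$ is not in general position and the signs may be biased.

\subsection{Informal description of the construction}
A nonzero element of a tangent space at rank $r$ can have rank $2r$. It is useful only as a small perturbation of the base point, and then the base point dictates the signs wherever it is nonzero. So we need a base point of large rank which vanishes almost everywhere and already has the right signs on its support.

Ramsey's theorem supplies one. After reordering the rows and columns of $S$, almost all of the diagonal can be covered by constant blocks of a fixed size $m_1\times m_2$. On each of these we place a rank-$r$ matrix of the correct sign, and we place zeros elsewhere. The tangent space at this block-diagonal matrix contains a separate copy of $\cT$ for every off-diagonal block. The nonlinear problem thus splits into many linear problems of bounded size.

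The regularity lemma lets us choose the blocks so that most of these problems look like samples from $\Prob_w$ for some $w$. Theorem~\ref{thm:local} solves them up to a small loss. The errors which remain are removed by the next statement, proved in Section~\ref{sec:rounding}.

\begin{proposition}\label{prop:round}
For every $\delta\in(0,1)$ there is $\eps>0$ with the following property. If $S\in\{-1,+1\}^{n_1\times n_2}$ and $\cL(S,X)\le\eps n_1n_2$, then
\[
\srank(S)\le\rank(X)+\delta(n_1+n_2)\,.
\]
\end{proposition}

\subsection{Choice of the nonlinearity}
By~\eqref{eq:output}, at a fixed point of the iteration the output has entries $f(Z_a,G_a)+\theta Z_a$. Up to scaling and adding a multiple of $J$, we would like this to be $A_a\big((A_aZ_a)_++\kappa\big)$ for some margin $\kappa>0$. We use a smoothed version of this rule.

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
By compactness it suffices to show that $\E_{w_m}h(A)\to0$ along every sequence of dimensions for which the biases $w_m$ converge. Let $\Phi$ be the standard Gaussian distribution function. We realize $A$ by setting $A_a=+1$ if and only if $\Phi(G_a)\le w_m$.

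\emph{Step 1: the profile.} There are a smooth compactly supported $\psi\ge0$ and a constant $\kappa_0>0$, depending only on $\tau$, such that $\mu:=\E\psi'(\sZ)>0$ and
\begin{equation}\label{eq:profile}
\max\Big\{\E\psi'(\sZ)^2,\ \E\big(\psi(\sZ)+\kappa_0\big)^2\Big\}<\frac{\mu^2}{1-\tau}\,.
\end{equation}
Indeed, for $\psi(z)=z_+$ and $\kappa_0=0$ the inequality reads $1/2<1/(4(1-\tau))$, which is the hypothesis $\tau>1/2$. It survives truncating and mollifying $z_+$ and slightly increasing $\kappa_0$.

Fix $\eta>0$. Choose a smooth nonconstant $\chi:\R\to[0,1]$, with compactly supported derivative, such that for all large $m$
\begin{equation}\label{eq:chi}
\Prob\big(\chi(G_a)\ne\one\{A_a=+1\}\big)\le\eta\,.
\end{equation}
A steep step from $1$ to $0$ near $\Phi^{-1}(\lim w_m)$ will do. If the limit is $0$ or $1$, we place the step far out in the corresponding tail. For $\kappa\ge\kappa_0$ define
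\[
y(z,x)=\chi(x)\big(\psi(z)+\kappa\big)-\big(1-\chi(x)\big)\big(\psi(-z)+\kappa\big)\,.
\]
In the next two steps, expectations involving $y$ and $f$ are taken at $(\sZ,\sG)$ unless other arguments are shown. The symmetry of $\sZ$ and the convexity of the square give
\begin{equation}\label{eq:y-moments}
\E\,\partial_1y=\mu\,,\qquad \E(\partial_1y)^2\le\E\psi'(\sZ)^2\,,\qquad \E y^2\le\E\big(\psi(\sZ)+\kappa\big)^2\,.
\end{equation}
So $\Var(y)<\mu^2/(1-\tau)$ at $\kappa=\kappa_0$. On the other hand $y=\kappa(2\chi-1)+O(1)$, so $\Var(y)\to\infty$ as $\kappa\to\infty$. We fix $\kappa>\kappa_0$ with
\[
\Var(y)=\frac{\mu^2}{1-\tau}\,.
\]

\emph{Step 2: admissibility.} Let
\[
f(z,x)=\frac\theta\mu\big(y(z,x)-\E y\big)-\theta z\,.
\]
Its first and second derivatives are bounded, and $\E f=\E\,\partial_1f=0$. Gaussian integration by parts gives $\E[\sZ y]=\mu$. Together with~\eqref{eq:profile} and~\eqref{eq:y-moments}, this yields
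\[
\E f^2=\frac{\theta^2}{1-\tau}-\theta^2=1\,,\qquad
\lambda:=\E(\partial_1f)^2=\frac{\theta^2}{\mu^2}\,\E(\partial_1y)^2-\theta^2<1\,.
\]
In particular Assumption~\ref{ass:f} holds.

\emph{Step 3: contraction.} We use the standard argument of~\cite{Bol14}. Expand $f(z,x)=\sum_kf_k(x)\mathrm{He}_k(z)$ in orthonormal Hermite polynomials, and let $q=\E[\sZ^t\sZ^{t+1}]\in[-1,1]$. By~\eqref{eq:cov} and the inequality $1-q^k\le k(1-q)$,
\[
\E(\sZ^{t+2}-\sZ^{t+1})^2=2\sum_k(1-q^k)\,\E f_k(\sG)^2\le2(1-q)\sum_kk\,\E f_k(\sG)^2=\lambda\,\E(\sZ^{t+1}-\sZ^t)^2\,.
\]
Hence $\E(\sZ^{t+1}-\sZ^t)^2\le2\lambda^t$ for all $t$.

\emph{Step 4: the output.} Run~\eqref{eq:AMP} with this $f$ and set
\[
Y^t=\frac1\kappa\Big(\frac\mu\theta\big(M^t+\theta_mZ^{t+1}\big)+(\E y)\,J\Big)\,.
\]
This matrix lies in $\cT$ by~\eqref{eq:output} and because $J\in\cT$. Its entries are
\[
Y^t_a=\frac{y(Z^t_a,G_a)}\kappa+\frac\mu\kappa\Big(\frac{\theta_m}\theta Z_a^{t+1}-Z_a^t\Big)\,.
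\]
Outside the event in~\eqref{eq:chi} we have $A_a\,y(Z_a^t,G_a)/\kappa\ge1$. On that event,
\[
\big(1-A_a\,y(Z^t_a,G_a)/\kappa\big)_+\le C_0:=2+\|\psi\|_\infty/\kappa_0\,.
\]
Theorem~\ref{thm:SE}(i) and Step 3 now give
\[
\limsup_{m\to\infty}\E_{w_m}h(A)\le\limsup_{m\to\infty}\E(1-A_aY_a^t)_+^2\le2C_0^2\,\eta+4(\mu/\kappa_0)^2\lambda^t\,.
\]
Let $t\to\infty$ and then $\eta\to0$. The constant $C_0$ does not depend on $\eta$, so the proof is complete.
\end{proof}

Part (ii) is not needed for Theorem~\ref{thm:main}. It is proved in Section~\ref{sec:rounding}.

\subsection{Tiling the diagonal}
In this subsection $m_1$ and $m_2$ are fixed. A \emph{row block} is an ordered tuple of $m_1$ distinct rows, and a \emph{column block} is an ordered tuple of $m_2$ distinct columns. We write $S[R,C]$ for the submatrix on the blocks $R$ and $C$.

\begin{proposition}\label{prop:tiling}
Let $h:\{-1,+1\}^{m_1\times m_2}\to[0,1]$ be any function, let $\bar h=\sup_w\E_wh$, and let $\eps\in(0,1)$. The following holds for all large $k$ and every sign matrix $S$ of size $km_1\times km_2$. There are disjoint row blocks $R_1,\ldots,R_{k'}$ and disjoint column blocks $C_1,\ldots,C_{k'}$, with $k'\ge(1-\eps)k$, such that every $S[R_p,C_p]$ is constant and
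\[
\sum_{p,q\le k'}h\big(S[R_p,C_q]\big)\le(\bar h+\eps)k^2\,.
\]
\end{proposition}

We use Szemer\'edi's regularity lemma~\cite{Sze78} in its bipartite form; see also~\cite{Lov12}. Let $\mathcal R$ be a set of rows and $\mathcal C$ a set of columns, and let $2w-1$ be the mean of $S$ on $\mathcal R\times\mathcal C$. The pair is \emph{$\eta$-regular} if
\[
\Big|\sum_{i\in\mathcal R',\,j\in\mathcal C'}\big(S_{ij}-(2w-1)\big)\Big|\le\eta\,|\mathcal R||\mathcal C|\qquad\text{for all }\mathcal R'\subset\mathcal R,\ \mathcal C'\subset\mathcal C\,.
\]
The lemma gives, for each $\eta>0$, a constant $K_0$ with the following property. The rows and the columns of any sign matrix can each be split into at most $K_0$ parts, so that the pairs of parts which are not $\eta$-regular contain at most an $\eta$ fraction of the entries.

\begin{proof}
Selecting constant blocks could bias the off-diagonal patterns. To prevent this we first form much larger groups of rows and columns, on which the choice of blocks no longer matters. Let $\delta=\eps/5$.

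\emph{Step 1: the size of the groups.} Call an $Lm_1\times Lm_2$ sign matrix \emph{good} if, for \emph{every} partition of its rows and columns into blocks, the average of $h$ over the $L^2$ resulting submatrices is at most $\bar h+\delta$. We fix $L$ large enough that the following two statements hold.
\begin{enumerate}[label=(\alph*)]
\item The rows and columns of any $Lm_1\times Lm_2$ sign matrix can be partitioned into blocks so that at least $(1-\delta)L$ diagonal submatrices are constant.
\item For every $w$, an $Lm_1\times Lm_2$ matrix with law $\Prob_w$ is good with probability at least $1-\delta$.
\end{enumerate}
For (a), the bipartite Ramsey theorem~\cite{KST54} gives an $L_0$ such that every $L_0m_1\times L_0m_2$ sign matrix has a constant $m_1\times m_2$ submatrix. We remove such submatrices one at a time, together with their rows and columns. This produces more than $L-L_0$ of them, so $L\ge L_0/\delta$ suffices.

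For (b), fix a partition. The $L^2$ values of $h$ are independent, lie in $[0,1]$, and have mean at most $\bar h$. By Hoeffding's inequality and a union bound, the matrix fails to be good with probability at most $(Lm_1)!\,(Lm_2)!\,e^{-2\delta^2L^2}$. This tends to zero as $L\to\infty$.

\emph{Step 2: sampling a regular pair.} Let $B=L^2m_1m_2$, and choose $\eta>0$ with $2^BB\eta\le\delta$. Sample $Lm_1$ rows and $Lm_2$ columns independently and uniformly from an $\eta$-regular pair with mean $2w-1$. The probability of observing a given pattern $\sigma$ is
\[
\E\prod_{u,v}\frac{1+\sigma_{uv}S_{i_uj_v}}2\,.
\]
Replace $S_{i_uj_v}$ by $2w-1$ in one factor at a time. Given all indices except $i_u$ and $j_v$, the product of the other factors is a $[0,1]$-valued function of $i_u$ times a $[0,1]$-valued function of $j_v$. By regularity, each replacement changes the expectation by at most $\eta$. The sampled matrix is therefore within total variation distance $2^BB\eta\le\delta$ of $\Prob_w$. By (b), it is good with probability at least $1-2\delta$.

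\emph{Step 3: forming the groups.} Apply the regularity lemma to $S$ with this $\eta$. Order each row part uniformly at random, cut it into consecutive groups of $Lm_1$ rows, and discard the remainder. Do the same for the columns, independently, with groups of $Lm_2$. The number of groups on each side lies between $k/L-K_0$ and $k/L$.

Consider the pairs formed by a row group and a column group. At most $\eta k^2/L^2\le\delta k^2/L^2$ of them lie in irregular pairs of parts. Only $o(k^2)$ of them involve a part of size less than $\sqrt k$. For each remaining pair, sampling with and without replacement differ by $o(1)$ in total variation, so the submatrix is good with probability at least $1-2\delta-o(1)$. The expected number of pairs which are not good is thus at most $(3\delta+o(1))k^2/L^2$. For large $k$ we may fix a grouping in which this number is at most $4\delta k^2/L^2$.

\emph{Step 4: forming the blocks.} Match row groups with column groups arbitrarily until one side is exhausted, and apply (a) to each matched pair. Let $(R_p,C_p)$ be the constant diagonal submatrices obtained in this way. For large $k$ their number satisfies
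\[
k'\ge(1-\delta)(k-LK_0)\ge(1-\eps)k\,.
\]
A good pair of groups contributes at most $(\bar h+\delta)L^2$ to the sum of $h$, whichever blocks were chosen. Any other pair contributes at most $L^2$. The total is at most $(\bar h+5\delta)k^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first assemble the tangent vectors into a single matrix of low rank. From now on $h$ is the function~\eqref{eq:h}.

\begin{lemma}\label{lem:glue}
Let $r=\max(r_1,r_2)$ and suppose that $r\le\min(m_1,m_2)$. Let $S$ be a sign matrix consisting of $k'\times k'$ blocks $S_{pq}$ of size $m_1\times m_2$, with $S_{pp}=s_pJ$ for some signs $s_p$. Then there is a matrix $X$ with
\[
\rank(X)\le k'r\,,\qquad \cL(S,X)\le N\sum_{p\ne q}h(S_{pq})+1\,.
\]
\end{lemma}

\begin{proof}
Choose $U\in\R^{m_1\times r}$ and $V\in\R^{m_2\times r}$ whose column spaces contain the ranges of $P_1$ and $P_2$, respectively, and whose first columns are all-ones vectors. This is possible because both ranges contain the all-ones vector. After shrinking the other columns of $U$, all entries of $UV^\top$ are positive.

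For $p\ne q$ choose $Y_{pq}\in\cT$ so that
\[
\sum_{p\ne q}\cL(S_{pq},Y_{pq})\le N\sum_{p\ne q}h(S_{pq})+\tfrac12\,.
\]
Every $Y\in\cT$ equals $P_1Y+(\Id-P_1)YP_2$. Hence we can write
\[
Y_{pq}=UB_{pq}^\top+A_{pq}V^\top\,,\qquad A_{pq}\in\R^{m_1\times r}\,,\quad B_{pq}\in\R^{m_2\times r}\,.
\]
For $\epsilon>0$ define block matrices $\mathbf U\in\R^{k'm_1\times k'r}$ and $\mathbf V\in\R^{k'm_2\times k'r}$ by
\[
\mathbf U_{pp}=U\,,\qquad \mathbf V_{pp}=s_pV\,,\qquad \mathbf U_{pq}=\epsilon s_qA_{pq}\,,\qquad \mathbf V_{qp}=\epsilon B_{pq}\qquad(p\ne q)\,.
\]
The matrix $X=\epsilon^{-1}\mathbf U\mathbf V^\top$ has rank at most $k'r$, and its blocks are $X_{pq}=\epsilon^{-1}\sum_l\mathbf U_{pl}\mathbf V_{ql}^\top$. As $\epsilon\to0$ with everything else fixed,
\[
X_{pp}=\epsilon^{-1}s_p\,UV^\top+O(\epsilon)\,,\qquad X_{pq}=Y_{pq}+O(\epsilon)\quad(p\ne q)\,.
\]
For small $\epsilon$ the diagonal blocks have zero loss. The loss of the other blocks converges to $\sum_{p\ne q}\cL(S_{pq},Y_{pq})$.
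\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho_*=(1+\gamma-\sqrt{1+\gamma^2})/2$, the smaller root of $(1-\rho)(1-\rho/\gamma)=1/2$. Fix $\rho\in(\rho_*,\min(1,\gamma))$ and $\delta\in(0,1)$. Let $\eps\in(0,1)$ be given by Proposition~\ref{prop:round}.

Since $(1-\rho)(1-\rho/\gamma)<1/2$, we can choose $\ell,j_1,j_2$ with
\[
j_1/\ell<\rho\,,\qquad j_2/\ell<\rho/\gamma\,,\qquad \tau>1/2\,.
\]
The prime number theorem in arithmetic progressions provides pairs of primes $m_1,m_2\equiv1\pmod{2\ell}$ satisfying Assumption~\ref{ass:dim}. We fix one pair, far enough along this sequence that the following hold.
\begin{itemize}
\item $r=\max(r_1,r_2)\le\rho m_1\le\min(m_1,m_2)$.
\item $\bar h=\sup_w\E_wh\le\eps/8$. This uses Theorem~\ref{thm:local}(i).
\item For all large $n_1$, the integer $k=\min(\lfloor n_1/m_1\rfloor,\lfloor n_2/m_2\rfloor)$ satisfies $k^2N\ge(1-\eps/8)n_1n_2$.
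\end{itemize}

Now let $n_1$ be large and let $S$ be any $n_1\times n_2$ sign matrix. Apply Proposition~\ref{prop:tiling}, with parameter $\eps/8$, to a $km_1\times km_2$ submatrix of $S$. Apply Lemma~\ref{lem:glue} to the rows and columns covered by the resulting blocks, and extend $X$ by zeros to size $n_1\times n_2$.

Each uncovered entry contributes $1$ to the loss. The number of such entries is
\[
n_1n_2-k'^2N\le\big(1-(1-\eps/8)^3\big)n_1n_2\le\frac{3\eps}8\,n_1n_2\,.
\]
Therefore
\[
\rank(X)\le kr\le\rho n_1\,,\qquad \cL(S,X)\le\frac\eps4\,k^2N+1+\frac{3\eps}8\,n_1n_2\le\eps n_1n_2\,.
\]
Proposition~\ref{prop:round} gives $\srank(S)\le\rho n_1+\delta(n_1+n_2)$. The size of $n_1$ needed for this does not depend on $S$. Letting $\rho\downarrow\rho_*$ and $\delta\downarrow0$ proves~\eqref{eq:main}.
\end{proof}

\subsection{Discussion}\label{sec:discussion}

\paragraph{The value of the constant} Together with Warren's bound, Theorem~\ref{thm:main} gives
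\[
0.068\le\liminf_{n\to\infty}\frac{s(n)}n\le\limsup_{n\to\infty}\frac{s(n)}n\le1-\frac1{\sqrt2}\,.
\]
We have not shown that the limit exists, and we do not know whether random matrices are asymptotically extremal.

\paragraph{Spectral nonlinearities} By Theorem~\ref{thm:local}(ii), our linear problems become unsolvable below the rank $(1-1/\sqrt2)n$. Going lower would have to use the curvature of the variety. One could keep $\epsilon$ positive in Lemma~\ref{lem:glue} and replace $\cP$ by a nonlinear function of the singular values, along the lines proposed for discrepancy in~\cite{CE26}. The blocks would then interact, and we have no proof that this improves the bound.

\paragraph{The error term} Our use of the regularity lemma makes the term $o(n)$ decay extremely slowly. The theorem says nothing new about matrices of moderate size. A polynomial saving in the error would need a different way to select the blocks.

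\medskip
It remains to prove Theorem~\ref{thm:SE} and the rounding statements. Section~\ref{sec:words} bounds the entries of alternating products. Section~\ref{sec:proof-SE} uses this bound in an induction on time. Section~\ref{sec:rounding} treats the rounding.

\section{Alternating products}\label{sec:words}
Throughout this section and the next, Assumptions~\ref{ass:dim} and~\ref{ass:f} are in force and the time horizon is fixed. Constants $C$ may depend on all fixed parameters, but not on $m$. We view the iterates as $C^2$ functions of the standard Gaussian vector $\omega=(G,Z^0)\in\R^{2N}$.

Let $\Gamma$ be the group of permutations of $I$ of the form
\[
(x,y)\mapsto(h_1x+x_0,\,h_2y+y_0)\,,\qquad h_1\in H_1\,,\ h_2\in H_2\,.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item The group $\Gamma$ is transitive on $I$. If $b\ne a$, the orbit of $b$ under the stabilizer of $a$ has at least $(m-1)/\ell$ elements.
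\item The operator $\Pi$ commutes with $\Gamma$, and the law of $(V_a^t)_{a\in I}$ is invariant under $\Gamma$.
\item The map $\omega\mapsto(V^t_a)_{a\in I}$ is $C$-Lipschitz for the Euclidean norms. Every moment of $V_a^t$ is bounded uniformly in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations give transitivity. If $a$ and $b$ differ in coordinate $i$, the stabilizer of $a$ multiplies this nonzero difference by an arbitrary element of $H_i$. This proves (i).

The group commutes with $\Pi$ by~\eqref{eq:tangent} and~\eqref{eq:Pi-def}. It also commutes with entrywise maps and preserves the law of $\omega$. This proves (ii).

Since $f$ is Lipschitz and $\|\Pi\|_{\op}\le C$, induction on $t$ gives the Lipschitz bound and $\E\|Z^t\|_2^2\le CN$. By (i) and (ii), $\E(Z^t_a)^2\le C$. Gaussian concentration then bounds the higher moments.
\end{proof}

We will use the Gaussian Poincar\'e inequality in $L^p$~\cite{Pis86}. For $p\ge2$ and a $C^1$ function $F$ with bounded gradient,
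\begin{equation}\label{eq:poincare}
\big\|F(\omega)-\E F(\omega)\big\|_{L^p}\le C_p\,\big\|\,\|\nabla F(\omega)\|_2\,\big\|_{L^p}\,,
\end{equation}
where $C_p$ does not depend on the dimension.

For a test diagonal $D$ with test function $d$, let $D^\circ=D-\E[d(V_a^t)]\,\Id$. This centering uses the exact expectation at finite $m$, so the next lemma does not rely on state evolution.

\begin{lemma}\label{lem:words}
Let $D_1,\ldots,D_k$ be test diagonals, with $k\ge0$, and let $W=\Pi D_1^\circ\Pi\cdots D_k^\circ\Pi$. For every $p\ge2$ and $\eps>0$,
\[
\big\|\,\|W\|_{\max}\big\|_{L^p}=O\big(m^{-1/2+\eps}\big)\,.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. All such products have operator norm at most $C$. It suffices to prove that $\|W_{ab}\|_{L^q}=O(m^{-1/2+\eps})$, uniformly in $a,b$, for every $q$ and $\eps$. Indeed, for $q\ge p$,
\[
\big\|\,\|W\|_{\max}\big\|_{L^p}\le N^{2/q}\max_{a,b}\|W_{ab}\|_{L^q}\,,
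\]
and $N\le Cm^2$. We treat the fluctuation and the mean of $W_{ab}$ separately.

\emph{Fluctuations.} For $k=0$ there are none. For $1\le i\le k$ write $W=W^{<i}D_i^\circ W^{>i}$. The factor $W^{<i}$ is a product of the same type with $i-1$ diagonals. Denote by a dot the derivative in a unit direction of $\R^{2N}$. Then
\[
\dot W_{ab}=\sum_{i=1}^k\sum_{c\in I}W^{<i}_{ac}\,(\dot D_i)_{cc}\,W^{>i}_{cb}\,.
\]
Lemma~\ref{lem:basic}(iii) gives $\sum_c(\dot D_i)_{cc}^2\le C$, and we have $\sum_c(W^{>i}_{cb})^2\le C$. By the Cauchy--Schwarz inequality,
\[
\|\nabla W_{ab}\|_2\le C\sum_{i=1}^k\|W^{<i}\|_{\max}\,.
\]
The induction hypothesis and~\eqref{eq:poincare} give the required bound on $W_{ab}-\E W_{ab}$.

\emph{Off-diagonal means.} By Lemma~\ref{lem:basic}(ii), the function $b\mapsto\E W_{ab}$ is constant on each orbit of the stabilizer of $a$. Moreover $\sum_b(\E W_{ab})^2\le C$. Lemma~\ref{lem:basic}(i) then gives $|\E W_{ab}|\le Cm^{-1/2}$ for $b\ne a$.

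\emph{Diagonal means.} By transitivity, $\E W_{aa}=N^{-1}\E\Tr W$. This vanishes for $k=0$, because $\Pi$ has zero diagonal. For $k=1$ it equals $N^{-1}\E\Tr(D_1^\circ\Pi^2)$. This also vanishes, because the diagonal entries of $\Pi^2$ are all $1$ and $D_1^\circ$ is centered.

For $k\ge2$, cyclicity of the trace and~\eqref{eq:Pi-algebra} give
\[
\Tr W=\Tr\big(D_1^\circ W'D_k^\circ\big)+\zeta_m\Tr\big(D_1^\circ W''\big)\,,
\]
where
\[
W'=\Pi D_2^\circ\Pi\cdots D_{k-1}^\circ\Pi\,,\qquad W''=\Pi D_2^\circ\Pi\cdots D_k^\circ\Pi\,.
\]
These products have $k-2$ and $k-1$ diagonals, respectively. Since $D_1^\circ$ and $D_k^\circ$ are bounded and diagonal,
\[
|\E W_{aa}|\le C\,\E\|W'\|_{\max}+C\,\E\|W''\|_{\max}\,,
\]
and the induction hypothesis applies.
\end{proof}

\section{Proof of state evolution}\label{sec:proof-SE}
Gaussianity will follow from Chatterjee's second-order Poincar\'e inequality, which we state for Gaussian inputs.

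\begin{proposition}[{\cite[Theorem 2.2]{Cha09}}]\label{prop:chatterjee}
Let $\omega$ be a standard Gaussian vector, and let $F$ be a $C^2$ function such that $F(\omega)$ has a finite fourth moment and variance $\sigma^2>0$. The total variation distance from $F(\omega)$ to the Gaussian law with the same mean and variance is at most
\[
\frac{2\sqrt5}{\sigma^2}\,\big(\E\|\nabla F\|_2^4\big)^{1/4}\big(\E\|\nabla^2F\|_{\op}^4\big)^{1/4}\,.
\]
\end{proposition}

\subsection{The induction argument}
Let $\mathcal H_t$ be the statement of Theorem~\ref{thm:SE}(i) at time $t$. The base case $\mathcal H_0$ holds by the choice of $G$ and $Z^0$.

We first note that $\mathcal H_t$ implies part (ii) at time $t$. If $\E d_i(\mathsf V^t)=0$, then $\mathcal H_t$ gives $\E d_i(V^t_a)\to0$. So $\|D_i-D_i^\circ\|_{\op}\to0$ deterministically. The product $\Pi D_1\Pi\cdots D_k\Pi$ then differs from the product in Lemma~\ref{lem:words} by $o(1)$ in operator norm, and is therefore negligible.

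Now assume $\mathcal H_t$. We will prove $\mathcal H_{t+1}$. Define
\[
E_s=\diag\big(\partial_1f(Z_a^s,G_a)\big)_{a\in I}\,,\qquad \widetilde E_s=\diag\big(\partial_2f(Z_a^s,G_a)\big)_{a\in I}\,.
\]
For $0\le s\le u\le t$ let
\[
K_{u,s}=\Pi E_u\Pi\cdots E_{s+1}\Pi\,,\qquad K_{u,u}=\Pi\,.
\]
The operator $K_{u,s}$ is the linear response of $Z^{u+1}$ to a change in $M^s$. By Assumption~\ref{ass:f}, each $E_s$ is a test diagonal whose test function has mean zero in the limit. Part (ii) at time $t$ therefore shows that
\begin{equation}\label{eq:K-negligible}
K_{u,s}\ \text{ is negligible for all }0\le s\le u\le t\,.
\end{equation}

All moments of $V_a^{t+1}$ are bounded by Lemma~\ref{lem:basic}(iii). It suffices to show that every subsequential limit in distribution has the law of $\mathsf V^{t+1}$. Fix such a limit and denote it by $(\hat G,\hat Z^0,\ldots,\hat Z^{t+1})$. By $\mathcal H_t$, dropping its last coordinate leaves a vector with the law of $\mathsf V^t$.

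\subsection{Joint Gaussianity}
Differentiate~\eqref{eq:AMP} twice along a line in $\R^{2N}$ with unit speed. Since $G$ and $Z^0$ are linear in $\omega$, we get $\ddot Z^0=0$ and
\[
\ddot Z^{s+1}=\Pi\big(E_s\ddot Z^s+Q^s\big)\,,\qquad Q^s_c=\nabla^2f(Z^s_c,G_c)\big[(\dot Z^s_c,\dot G_c),(\dot Z^s_c,\dot G_c)\big]\,.
\]
Solving this recursion gives $\ddot Z^{u+1}=\sum_{s\le u}K_{u,s}Q^s$. By Lemma~\ref{lem:basic}(iii),
\[
\sum_c|Q_c^s|\le C\big(\|\dot Z^s\|_2^2+\|\dot G\|_2^2\big)\le C\,.
\]
Taking the supremum over directions, we obtain
\begin{equation}\label{eq:hessian}
\big\|\nabla^2Z_a^{u+1}\big\|_{\op}\le C\sum_{s\le u}\|K_{u,s}\|_{\max}\,,\qquad u\le t\,.
\end{equation}

Let $F$ be a fixed linear combination of the coordinates of $V_a^{t+1}$. Its gradient is bounded. By~\eqref{eq:K-negligible} and~\eqref{eq:hessian}, $\E\|\nabla^2F\|_{\op}^4\to0$. If $\Var(F)$ has a positive limit along our subsequence, Proposition~\ref{prop:chatterjee} shows that the limit of $F$ is Gaussian. Otherwise the limit of $F$ is a constant. Hence $(\hat G,\hat Z^0,\ldots,\hat Z^{t+1})$ is jointly Gaussian.

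\subsection{The covariance update}
It remains to identify the mean of $\hat Z^{t+1}$ and its covariances.

By symmetry $\E M^t=(\E M_a^t)J$, so~\eqref{eq:Pi-algebra} gives $\E Z^{t+1}_a=\theta_m\E M_a^t$. By $\mathcal H_t$ this converges to $\theta\,\E f(\sZ^t,\sG)=0$.

Gaussian integration by parts and the chain rule give
\begin{align*}
\E\big[G_aZ_a^{t+1}\big]&=\E\,\frac{\partial Z^{t+1}_a}{\partial G_a}=\sum_{s\le t}\E\big[(K_{t,s})_{aa}(\widetilde E_s)_{aa}\big]\,,\\
\E\big[Z^0_aZ_a^{t+1}\big]&=\E\,\frac{\partial Z^{t+1}_a}{\partial Z^0_a}=\E\big[(K_{t,0})_{aa}(E_0)_{aa}\big]\,.
\end{align*}
Both expressions tend to zero by~\eqref{eq:K-negligible}. So $\hat Z^{t+1}$ is uncorrelated with $\hat G$ and $\hat Z^0$.

Finally let $0\le s\le t$. By transitivity and~\eqref{eq:Pi-algebra},
\begin{equation}\label{eq:cov-finite}
\E\big[Z_a^{s+1}Z_a^{t+1}\big]=\frac1N\,\E\big\langle M^s,\Pi^2M^t\big\rangle=\E\big[M_a^sM_a^t\big]+\zeta_m\,\E\big[M_a^sZ_a^{t+1}\big]\,.
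\end{equation}
By $\mathcal H_t$, the first term on the right converges to $\E[f(\sZ^s,\sG)f(\sZ^t,\sG)]$. The last expectation converges to $\E[f(\hat Z^s,\hat G)\hat Z^{t+1}]$. Since the limit is jointly Gaussian and centered, this equals
\[
\Cov(\hat Z^s,\hat Z^{t+1})\,\E\,\partial_1f(\hat Z^s,\hat G)+\Cov(\hat G,\hat Z^{t+1})\,\E\,\partial_2f(\hat Z^s,\hat G)\,.
\]
The first summand vanishes by Assumption~\ref{ass:f}, because $\hat Z^s$ and $\hat G$ are independent and standard. The second vanishes by the previous paragraph. Thus~\eqref{eq:cov-finite} converges to~\eqref{eq:cov}. This proves $\mathcal H_{t+1}$, and with it Theorem~\ref{thm:SE}.\qed

\section{The terminal rounding}\label{sec:rounding}
The iteration leaves a small fraction of the signs wrong. We correct them by adding a fixed subspace of small dimension. Keeping a few coordinates in reserve for the final corrections is a familiar device for perceptron problems~\cite{KR98}. The subspace we need comes from Kashin's theorem.

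\begin{proposition}[\cite{Kas77,GG84}]\label{prop:kashin}
For every $\delta\in(0,1)$ there is $c_\delta>0$ with the following property. For every $n$ there is a subspace $\cE\subset\R^n$, with $\dim\cE\le\delta n$, such that
\[
\|v\|_1\ge c_\delta\sqrt n\,\|v\|_2\qquad\text{for all }v\in\cE^\perp\,.
\]
\end{proposition}

\begin{lemma}\label{lem:vector-round}
Let $\cE$ be as above. Suppose that $s\in\{-1,+1\}^n$ and $x\in\R^n$ satisfy
\[
\sum_j(1-s_jx_j)_+^2<c_\delta^2\,n\,.
\]
Then $\R x+\cE$ contains a vector $z$ with $s_jz_j>0$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that the subspace $\R x+\cE$ misses this open orthant. By the separation theorem there is a nonzero $v$, orthogonal to $x$ and to $\cE$, with $s_jv_j\ge0$ for all $j$. Using $\langle v,x\rangle=0$,
\[
\|v\|_1=\sum_js_jv_j\,(1-s_jx_j)\le\sum_j|v_j|\,(1-s_jx_j)_+<c_\delta\sqrt n\,\|v\|_2\,.
\]
This contradicts Proposition~\ref{prop:kashin}.
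\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Take $\eps=\delta c_\delta^2$, and let $\cE\subset\R^{n_2}$ be given by Proposition~\ref{prop:kashin}. Call a row \emph{heavy} if it contributes at least $c_\delta^2n_2$ to $\cL(S,X)$. There are at most $\delta n_1$ heavy rows.

Consider the span of the rows of $X$, the subspace $\cE$, and the heavy rows of $S$. Its dimension is at most $\rank(X)+\delta n_2+\delta n_1$. It contains the heavy rows of $S$ by definition. By Lemma~\ref{lem:vector-round}, it contains a vector with the signs of each other row. These vectors are the rows of a matrix with the signs of $S$ and the required rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
Let $\delta=(1/2-\tau)/2$, and take $\cE\subset\R^I$ from Proposition~\ref{prop:kashin}. If $h(A)<c_\delta^2$, then Lemma~\ref{lem:vector-round} shows that $\cT+\cE$ meets the open orthant of $A$. For large $m$ this subspace has dimension at most $(1/2-\delta/2)N$. By~\eqref{eq:cover}, it meets an exponentially small fraction of the $2^N$ orthants.
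\end{proof}

\paragraph{Sources of the ideas:} The idea of using matrix-valued AMP and free probability, applied here to the linear problem on $\cT$, comes from~\cite{CE26}, which also has a rounding step. No theorem of that paper is used in the proofs. The limit $\epsilon\to0$ in Lemma~\ref{lem:glue} is a degeneration of the kind used for border rank~\cite{Bin80}. Step 2 in the proof of Proposition~\ref{prop:tiling} is the standard counting lemma~\cite{Lov12}. We do not know of an earlier use of a block-diagonal base point with constant blocks to linearize the sign rank problem.

\begin{thebibliography}{TCSV10}

\bibitem[AF14]{AF14}
Greg W. Anderson and Brendan Farrell.
\newblock Asymptotically liberating sequences of random unitary matrices.
\newblock {\em Advances in Mathematics}, 255:381--413, 2014.

\bibitem[AFR85]{AFR85}
Noga Alon, Peter Frankl, and Vojt\v{e}ch R\"odl.
\newblock Geometrical realization of set systems and probabilistic communication complexity.
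\newblock In {\em 26th Annual Symposium on Foundations of Computer Science}, pages 277--280, 1985.

\bibitem[AMY16]{AMY16}
Noga Alon, Shay Moran, and Amir Yehudayoff.
\newblock Sign rank versus VC dimension.
\newblock In {\em Conference on Learning Theory}, pages 47--80, 2016.

\bibitem[BES02]{BES02}
Shai Ben-David, Nadav Eiron, and Hans Ulrich Simon.
\newblock Limitations of learning via embeddings in Euclidean half spaces.
\newblock {\em Journal of Machine Learning Research}, 3:441--461, 2002.

\bibitem[Bin80]{Bin80}
Dario Bini.
\newblock Relations between exact and approximate bilinear algorithms. Applications.
\newblock {\em Calcolo}, 17:87--97, 1980.

\bibitem[BM11]{BM11}
Mohsen Bayati and Andrea Montanari.
\newblock The dynamics of message passing on dense graphs, with applications to compressed sensing.
\newblock {\em IEEE Transactions on Information Theory}, 57(2):764--785, 2011.

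\bibitem[Bol14]{Bol14}
Erwin Bolthausen.
\newblock An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model.
\newblock {\em Communications in Mathematical Physics}, 325(1):333--366, 2014.

\bibitem[CE26]{CE26}
August Y. Chen and Ahmed El Alaoui.
\newblock Free-probabilistic state evolution and random matrix discrepancy.
\newblock {\em arXiv preprint}, September 2026.

\bibitem[Cha09]{Cha09}
Sourav Chatterjee.
\newblock Fluctuations of eigenvalues and second order Poincar\'e inequalities.
\newblock {\em Probability Theory and Related Fields}, 143:1--40, 2009.

\bibitem[Cov65]{Cov65}
Thomas M. Cover.
\newblock Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition.
\newblock {\em IEEE Transactions on Electronic Computers}, EC-14(3):326--334, 1965.

\bibitem[DLS23]{DLS23}
Rishabh Dudeja, Yue M. Lu, and Subhabrata Sen.
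\newblock Universality of approximate message passing with semirandom matrices.
\newblock {\em The Annals of Probability}, 51(5):1616--1683, 2023.

\bibitem[FHV26]{FHV26}
Florian Frick, Kaave Hosseini, and Aliaksei Vasileuski.
\newblock A $\mathbb Z_2$-topological framework for sign-rank lower bounds.
\newblock {\em arXiv preprint arXiv:2604.01510}, 2026.

\bibitem[For02]{For02}
J\"urgen Forster.
\newblock A linear lower bound on the unbounded error probabilistic communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 65(4):612--625, 2002.

\bibitem[GG84]{GG84}
A.~Yu. Garnaev and E.~D. Gluskin.
\newblock The widths of a Euclidean ball.
\newblock {\em Doklady Akademii Nauk SSSR}, 277(5):1048--1052, 1984.

\bibitem[Kas77]{Kas77}
B.~S. Kashin.
\newblock Diameters of some finite-dimensional sets and classes of smooth functions.
\newblock {\em Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya}, 41(2):334--351, 1977.

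\bibitem[KR98]{KR98}
Jeong Han Kim and James R. Roche.
\newblock Covering cubes by random half cubes, with applications to binary neural networks.
\newblock {\em Journal of Computer and System Sciences}, 56(2):223--252, 1998.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
\newblock On a problem of K. Zarankiewicz.
\newblock {\em Colloquium Mathematicum}, 3:50--57, 1954.

\bibitem[Lov12]{Lov12}
L\'aszl\'o Lov\'asz.
\newblock {\em Large Networks and Graph Limits}.
\newblock American Mathematical Society, 2012.

\bibitem[MP17]{MP17}
Junjie Ma and Li Ping.
\newblock Orthogonal AMP.
\newblock {\em IEEE Access}, 5:2020--2033, 2017.

\bibitem[NLS26]{NLS26}
Duy Thuc Nguyen, Yue M. Lu, and Subhabrata Sen.
\newblock Quantitative universality of approximate message passing for rank-one quadratic sensing.
\newblock {\em arXiv preprint arXiv:2610.05327}, 2026.

\bibitem[Pis86]{Pis86}
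Gilles Pisier.
\newblock Probabilistic methods in the geometry of Banach spaces.
\newblock In {\em Probability and Analysis}, Lecture Notes in Mathematics 1206, pages 167--241. Springer, 1986.

\bibitem[PS86]{PS86}
Ramamohan Paturi and Janos Simon.
\newblock Probabilistic communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 33(1):106--123, 1986.

\bibitem[PX26]{PX26}
Aaron Potechin and Jeff Xu.
\newblock Sharp Lov\'asz-theta bounds on random graphs.
\newblock {\em arXiv preprint arXiv:2609.30064}, 2026.

\bibitem[RS10]{RS10}
Alexander A. Razborov and Alexander A. Sherstov.
\newblock The sign-rank of $\mathrm{AC}^0$.
\newblock {\em SIAM Journal on Computing}, 39(5):1833--1855, 2010.

\bibitem[Sze78]{Sze78}
Endre Szemer\'edi.
\newblock Regular partitions of graphs.
\newblock In {\em Probl\`emes combinatoires et th\'eorie des graphes}, pages 399--401. CNRS, 1978.

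\bibitem[TCSV10]{TCSV10}
Antonia M. Tulino, Giuseppe Caire, Shlomo Shamai, and Sergio Verd\'u.
\newblock Capacity of channels with frequency-selective and time-selective fading.
\newblock {\em IEEE Transactions on Information Theory}, 56(3):1187--1215, 2010.

\bibitem[War68]{War68}
Hugh E. Warren.
\newblock Lower bounds for approximation by nonlinear manifolds.
\newblock {\em Transactions of the American Mathematical Society}, 133(1):167--178, 1968.

\end{thebibliography}

\end{document}
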